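\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fw}{\mathfrak w}

\title{\bfseries Asymptotic Stability of Crossing Rarefaction Waves
for the Full Compressible Navier--Stokes Equations in the Whole Space}
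\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time-asymptotic stability is proved, for the full compressible
Navier--Stokes equations in $\R^2$ and $\R^3$, for a family of Riemann
solutions that are neither planar nor radial. Each consists of two
rarefaction waves passing through one another. The family is
infinite-dimensional. It includes four-state Riemann solutions in which
two planar waves of arbitrary strengths cross at the angle
$\arccos\frac{1-\gamma}2$. For each member, an exact two-dimensional
viscous background with slowly decaying tails is constructed. It has the
Riemann datum as its far field and converges to the Riemann solution at
an algebraic rate. Every small $H^4$ perturbation of this background
gives a global strong solution and decays in the uniform norm at almost
the rate of the heat equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

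This paper concerns the large-time behaviour of a viscous,
heat-conducting ideal gas whose far field is a two-dimensional Riemann
datum. In $\R^d$, $d=2,3$, the equations are
\begin{equation}\label{eq:NSF}
\begin{cases}
 \rho_t+\Div(\rho u)=0,\\
 (\rho u)_t+\Div(\rho u\otimes u)+\nabla p=\Div\mathbb S,\\
 (\rho E)_t+\Div(\rho Eu+pu)=\kappa\Delta\theta+\Div(\mathbb Su),
\end{cases}
\end{equation}
with $p=\rho\theta$, $E=c_v\theta+\frac12|u|^2$ and
$\mathbb S=\mu(\nabla u+\nabla u^\top)+\lambda(\Div u)\mathbb I$.
The gas constant is normalized to one. The coefficients are constant, and
\[
 \mu>0,\quad 2\mu+3\lambda\ge0,\quad \kappa>0,\quad \gamma>1,\qquad
 c_v=\frac1{\gamma-1},\quad c_p=c_v+1,\quad k=\frac{\gamma-1}2 .
\]
A state is described by
\[
 U=(\varrho,u,\vartheta)=(\log\rho,u,\log\theta),
\]
so a bound for $U$ keeps $\rho$ and $\theta$ away from zero. We write
$x'=(x_1,x_2)$ and regard a flow in $\R^2$ also as a flow in $\R^3$ with
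$u_3=0$. The far-field condition is
\begin{equation}\label{eq:far}
 \lim_{R\to\infty}U(Rx,t)=U^0(x')\quad\text{for almost every }x,
\end{equation}
where the Riemann datum $U^0$ is homogeneous of degree zero. The basic
question is whether $U$ approaches a self-similar solution of the Euler
equations with this datum.

In one dimension the answer is positive for rarefaction
waves~\cite{KMN,MN92}, for contact waves~\cite{HMX}, and for generic
weak Riemann solutions~\cite{KVW}. Planar waves in several dimensions
were first treated in periodic channels; see~\cite{LWW}. In $\R^3$,
Li and Liu~\cite{LiLiu} and Huang, Li, Wu and Xu~\cite{HLWX} recently
proved the stability of planar contact waves. Planar rarefaction waves
are treated by Duan, Huang, Li and Xu~\cite{DHLX}, and planar shocks by
Huang and Xu~\cite{HX}. Non-planar rarefaction waves have been studied
for the scalar Burgers equation~\cite{HQWY}.

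In all these results on \eqref{eq:NSF}, the limit solves a
one-dimensional Riemann problem, and its waves separate as time
increases. In a multidimensional Riemann problem, waves of different
directions interact for all time, in a region of diameter comparable to
$t$. We prove stability for a family of such interactions. We know of
no earlier result of this kind for the compressible Navier--Stokes
equations.

\subsection{The inviscid wave}

Let $c=\sqrt{\gamma\theta}$ be the sound speed and
$S=c_v\vartheta-\varrho$ the entropy. Fix a constant $S_*$ and put
\[
 s=\frac{S-S_*}{c_p},\qquad \sigma=\frac{c\,e^{-s/2}}k,\qquad
 W=(\sigma,u,s).
\]
With $D=\pa_t+u\cdot\nabla$, the Euler equations read
\begin{equation}\label{eq:Euler}
 D\sigma+k\sigma\Div u=0,\qquad Du+k\sigma e^s\nabla\sigma=0,\qquad Ds=0 .
\end{equation}

Let $(a_1,a_2)\mapsto u$ be a smooth diffeomorphism from a closed
coordinate rectangle onto a set $\Omega\subset\R^2$. Let $\sigma$ be a
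smooth positive function on $\Omega$, and put
$G(u)=\frac12|u|^2+\frac k2\sigma(u)^2$. Primes on functions on
$\Omega$ denote derivatives in $u$. We assume that
\begin{equation}\label{eq:dw}
 \pa_{a_i}u=(\pa_{a_i}\sigma)\,n_i,\quad |n_i|=1,\quad
 G''(n_1,n_2)=0;\qquad \Omega\text{ is convex},\quad G''>0 .
\end{equation}
The first three conditions are the classical equations of a double
wave~\cite{PSY,Per}, which also underlie the study of interacting
rarefactions in~\cite{LiZheng}. Define a state $U^r(\xi)$,
$\xi\in\R^2$, by
\begin{equation}\label{eq:Ur}
 u^r(\xi)=\operatorname*{arg\,max}_{v\in\Omega}\{\xi\cdot v-G(v)\},
 \qquad \sigma^r=\sigma(u^r),\qquad s^r=0,
\end{equation}
and put $U^0(x')=\lim_{R\to\infty}U^r(Rx')$. We call $U^r(x'/t)$ a
\emph{crossing rarefaction wave} in each of the following two cases.

\paragraph{(S) Straight waves.}
Here $1<\gamma<3$, the vectors $n_1,n_2$ are constant with
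$n_1\cdot n_2=-k$, and
\[
 u=a_1n_1+a_2n_2,\qquad \sigma=\sigma_*+a_1+a_2,\qquad 0\le a_i\le\delta_i .
\]
The numbers $\sigma_*,\delta_1,\delta_2>0$ are arbitrary. With
$c_*=k\sigma_*$, the function $G$ is a constant plus
$\sum_i(c_*a_i+\frac{1+k}2a_i^2)$. Thus \eqref{eq:dw} holds, and
\eqref{eq:Ur} becomes
\begin{equation}\label{eq:ar}
 a_i^r=\min\Bigl\{\delta_i,\ \max\Bigl\{0,\
       \frac{\xi\cdot n_i-c_*}{1+k}\Bigr\}\Bigr\}.
\end{equation}
The datum $U^0$ has four constant states, separated by the lines
$x'\cdot n_i=0$. That plane waves superpose exactly at this angle is
known; see Grundland and Huard~\cite{GH} and Terrell~\cite{Ter}.

\paragraph{(C) Curved waves.}
Here the curvature of each of the four sides of $\Omega$ vanishes
nowhere. The solution consists of the interaction region $G'(\Omega)$,
four non-planar simple waves and four constant states. Its datum is
continuous away from the origin. For every $\gamma\ne2$,
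Lemma~\ref{l:ex} gives such waves for an open interval of crossing
angles. They depend on two arbitrary functions of one variable.

\medskip
In both cases $U^r$ is Lipschitz, and $U^r(x'/t)$ solves
\eqref{eq:Euler} for $t>0$. Indeed, it is the scaling limit of the
approximate solutions in Proposition~\ref{p:app}.

\subsection{The perturbation}

As in~\cite{LiLiu,DHLX}, stability is measured relative to an exact
solution $U_b$ of \eqref{eq:NSF}. In our case $U_b$ depends on $(x',t)$,
and its construction is the main part of the work. The equations are
autonomous, and we label the initial time by a large number $T$. Put
\begin{equation}\label{eq:q}
 q=U-U_b,\qquad q(T)=q_0\in H^4(\R^d).
\end{equation}
A solution is called strong if, on bounded time intervals, $q$ is
continuous in $H^4$ and its velocity and temperature components belong
to $L^2_tH^5$.

\subsection{Notation and constants}

The $L^2$ norm in space is $\Vert\cdot\Vert$. The symbol $\nabla^j$
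stands for all spatial derivatives of order $j$, and $\pa^j$ for all
space-time derivatives of order $j$. In the plane,
$u^\perp=(-u_2,u_1)$ and $\curl u=\pa_1u_2-\pa_2u_1$. Constants $C$ may
depend on the physical coefficients, the wave and the exponents that
have been fixed. Before Section~\ref{sec:proof} they do not depend on
the initial time $T$ or on the final time.

With $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\Div$, system
\eqref{eq:NSF} is equivalent to
\begin{equation}\label{eq:log}
\begin{gathered}
 D\varrho+\Div u=0,\qquad
 Du+\theta\nabla(\varrho+\vartheta)=\frac{\mathcal Lu}\rho,\\
 D\vartheta+(\gamma-1)\Div u
 =\frac{\kappa(\Delta\vartheta+|\nabla\vartheta|^2)}{c_v\rho}
  +\frac{\mathbb S:\nabla u}{c_vp}.
\end{gathered}
\end{equation}
The \emph{residual} $\cR=(\cR_1,\cR_2,\cR_3)$ of a function $\bar U$
consists of the left sides minus the right sides of \eqref{eq:log},
evaluated at $\bar U$.

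\subsection{Main result}

\begin{theorem}[Stability of crossing waves]\label{thm:main}
Let $U^r$ be a crossing rarefaction wave and let $0<\beta\le\frac1{100}$.
Put $\Sigma_t=\R^2$ in case \textup{(C)} and
$\Sigma_t=\{|x'|\le t^{1/\beta}\}$ in case \textup{(S)}. There are
positive constants $T,\varsigma,\epsilon_0,C$ with the following
properties.
\begin{enumerate}
\item[(i)] System \eqref{eq:NSF} has a bounded classical solution $U_b$
on $\R^2\times[T,\infty)$ which satisfies \eqref{eq:far} at every time
and
\begin{equation}\label{eq:mainb}
 \sup_{x'\in\Sigma_t}|U_b(x',t)-U^r(x'/t)|\le Ct^{-\varsigma}.
\end{equation}
\item[(ii)] Let $d\in\{2,3\}$ and
$\Vert q_0\Vert_{H^4(\R^d)}\le\epsilon_0$. Then \eqref{eq:NSF},
\eqref{eq:q} has a unique global strong solution $U$. For $t\ge T$,
\begin{equation}\label{eq:mainq}
 \Vert q(t)\Vert_{H^4}\le C\Vert q_0\Vert_{H^4},\qquad
 \Vert q(t)\Vert_{L^\infty}\le C\Vert q_0\Vert_{H^4}\,t^{-d/4+2\beta}.
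\end{equation}
In particular, $U$ satisfies \eqref{eq:far}, and
$|U(x,t)-U^r(x'/t)|\le Ct^{-\varsigma}$ whenever $x'\in\Sigma_t$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with planar waves in the whole space]
The rate in~\cite{LiLiu} is $t^{-1/20}$, for $H^2$ perturbations of a
weak planar contact wave. The rate in~\cite{DHLX} is $t^{-11/25}$, for
weighted $H^3$ perturbations of a weak planar rarefaction with zero
total mass, momentum and energy. Theorem~\ref{thm:main} needs no
smallness of the wave, no spatial weight and no zero-mass condition.
The exponent $d/4$ in \eqref{eq:mainq} is that of the heat equation with
$L^2$ data. The backgrounds are different, so the planar theorems are
not special cases of ours.
\end{remark}

\begin{remark}[Scope of the result]
The background is specially prepared and depends on $\beta$. It
approaches its far field at a slow algebraic rate, and $\varsigma$ is
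correspondingly small. In case (S) its fronts also broaden, like a small
power of $|x'|$. This is the reason for the set $\Sigma_t$, which
eventually contains every region $\{|x'|\le Rt\}$. We make no assertion
about the discontinuous datum $U^0$ itself, about its mollifications, or
about interactions that contain shocks or contact discontinuities.
\end{remark}

\begin{remark}[Vanishing dissipation]
For $h>0$, the function $U(x/h,T+t/h)$ solves \eqref{eq:NSF} for all
$t\ge0$ with the coefficients $h\mu,h\lambda,h\kappa$. As $h\to0$, its
initial value tends to $U^0$ almost everywhere. It converges to
$U^r(x'/t)$ at the rate $h^\varsigma$, locally uniformly in $\{t>0\}$.
Thus every crossing rarefaction wave is a limit of global
Navier--Stokes flows.
\end{remark}

\subsection{Difficulties and method}

For a planar wave, the exact background is supplied by one-dimensional
theory. Here it must be built in the plane. The viscous residual of a
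smoothed crossing wave is at best of size $t^{-2}$ on a set of area
$t^2$. Its $L^2$ norm is not integrable in time, and relative entropy
bounds the error $w$ only by $\Vert w\Vert\le Ct^\alpha$ with
$\alpha>0$. Since $L^2$ is scale-critical in two dimensions, the usual
$H^1$ estimate then loses a factor $\exp(Ct^{2\alpha})$.

\paragraph{The approximate wave.}
Slow tails make $\alpha$ as small as we please. In case (C) they come
from a barrier function on $\Omega$. In case (S) we use Burgers profiles
with algebraic tails, as in~\cite{MN92}, and add many planar correctors.
The first corrector resembles the hyperbolic wave used in~\cite{LDW}.
A bending of the time slices then makes the residual square integrable
along the infinite fronts. In both cases a last corrector moves the
non-integrable part of the residual into the pressure equation.

\paragraph{Dispersion and the slow modes.}
After this step the growing part of $w$ is acoustic. Sound disperses, a
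fact familiar from low Mach number limits~\cite{DG}. We exploit this on
the variable background by freezing the coefficients on short intervals,
an idea of Bahouri and Chemin~\cite{BC}. The entropy and the solenoidal
velocity are estimated separately and remain small in $L^2$.

\paragraph{Decay and continuation.}
These estimates show that $\nabla w$ acts on every quadratic energy as a
time-integrable potential; see \eqref{eq:form} and \eqref{eq:K}. This
closes the construction of $U_b$. Applied on each horizontal plane, the
same inequality gives stability in $\R^3$.

\medskip
Section~\ref{sec:app} constructs the approximate wave.
Section~\ref{sec:en} gives energy estimates about a general reference
state. They are used in Section~\ref{sec:bg} to construct $U_b$, and
again in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.
Appendix~\ref{app:ex} provides the curved waves.

\section{The approximate background}\label{sec:app}

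Given functions $g_1,g_2\ge0$ and unit vector fields $n_1,n_2$, we
measure how far a state is from a sum of two expansions by
\begin{equation}\label{eq:Gamma}
 \Gamma[\bar U]=\Bigl|\nabla\bar u-\sum_ig_in_i\otimes n_i\Bigr|
 +\Bigl|c_p\nabla\bar\theta-\bar c\sum_ig_in_i\Bigr| .
\end{equation}
In this section $x\in\R^2$. Fix $0<\alpha\le\frac1{100}$ and put
\[
 \iota=\frac\alpha2,\qquad \Lambda=t+|x|,\qquad
 \hat t=\begin{cases}t&\text{in case (C)},\\
 t+(t^2+|x|^2)^{\iota/2}&\text{in case (S)}.\end{cases}
\]

\begin{proposition}\label{p:app}
There are $T_0\ge1$, $\varsigma>0$ and a bounded
$\bar U\in C^{11}(\R^2\times[T_0,\infty))$, together with functions
$0\le g_i\le C/t$ and unit vector fields $n_i$, such that
\begin{gather}
 |\pa\bar U|\le Ct^{-1},\qquad
 |\pa^j\bar U|\le Ct^{\alpha-j}\quad(2\le j\le9),\label{eq:A1}\\
 \Gamma[\bar U]+|\nabla\bar S|\le Ct^{-3/2},\label{eq:A2}\\
 \Vert\nabla^j\cR\Vert\le Ct^{\alpha-1-j}\quad(0\le j\le8),\qquad
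 \Vert\cR_2\Vert+\Vert c_v\cR_3-\cR_1\Vert\le Ct^{-3/2},\label{eq:A3}\\
 |\bar U(x,t)-U^r(x/\hat t\,)|\le C\Lambda^{-\varsigma}.\label{eq:A4}
\end{gather}
\end{proposition}

\subsection{Symbol classes}

In the variables $W$, system \eqref{eq:NSF} reads $\cN(W)=0$. Here
$\cN=(\cN_\sigma,\cN_u,\cN_s)$ is the left side of \eqref{eq:Euler} plus
terms of the forms $f(W)\nabla^2W$ and $f(W)\nabla W\nabla W$. For large
$t$, all functions below take values in a small neighbourhood of the
range of the wave. We modify the coefficients outside this neighbourhood
so that they are smooth on $\R^4$.

The construction depends on a large parameter $m\in\mathbb N+\frac12$,
which is fixed last. Constants may depend on $m$. For a weight
$0<\fw(x,t)\le Ct^{-1/2}$, the notation $f=\cO(\fw)$ means the
following. Given $J$ and $\varepsilon>0$, for every sufficiently large
$m$ the function $f$ is $C^J$ for large $t$, and
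\[
 |\pa^jf|\le C\fw^{1-\varepsilon}t^{-j}\qquad(0\le j\le J).
\]
Then $\cO(\fw)\cO(\fw')=\cO(\fw\fw')$ and $\pa\cO(\fw)=\cO(\fw/t)$.
Each class is preserved under multiplication by a bounded function whose
first derivatives are $\cO(1/t)$. We use the weights
\[
 \fb=\Lambda^{\iota-1},\qquad
 \fa=\begin{cases}\Lambda^{-1}&\text{in case (C)},\\
 \Lambda_1^{-1}+\Lambda_2^{-1},\quad \Lambda_i=t+|x\cdot n_i|,
 &\text{in case (S)}.\end{cases}
\]
A \emph{first approximation} is a function $\tilde W$ whose state
satisfies \eqref{eq:A4} for some $\varsigma>0$ and for which, with
suitable $0\le g_i\le C/t$ and unit vectors $n_i$,
\begin{equation}\label{eq:first}
\begin{gathered}
 \pa\tilde W=\cO(\fa),\qquad \tilde s=\cO(\fa),\qquad
 \cN(\tilde W)=\cO(\fa\fb),\\
 \Bigl|\nabla\tilde\sigma-\sum_ig_in_i\Bigr|
 +\Bigl|\nabla\tilde u-\sum_ig_in_i\otimes n_i\Bigr|\le Ct^{-3/2}.
\end{gathered}
\end{equation}

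\subsection{Curved waves}

\begin{lemma}\label{l:curved}
A first approximation exists in case \textup{(C)}.
\end{lemma}

\begin{proof}
\emph{A barrier on $\Omega$.}
In the coordinates $(a_1,a_2)$,
\[
 \mathcal M\Psi:=\Psi''(\pa_{a_1}u,\pa_{a_2}u)
 =\Psi_{a_1a_2}-b_1\Psi_{a_1}-b_2\Psi_{a_2},
\]
with smooth coefficients $b_i$. Let $r_1,\dots,r_4$ be the distances to
the sides of the rectangle, and let $r=\min_lr_l$. Consider the side
$r_1=a_1=0$. For any exponent $e$,
\[
 \mathcal M\bigl(a_1^eA(a_2)\bigr)
 =ea_1^{e-1}\bigl(\pa_{a_2}A-b_1(0,a_2)A\bigr)+a_1^e\cdot(\text{smooth}).
\]
For $e=-m$, choose $A>0$ so that the first term vanishes. Then take
$e=1-m,\dots,\frac12$ in turn. Each of these exponents is nonzero, so a
linear ordinary differential equation for $A$ cancels the leading term
of the preceding error. The other sides are treated in the same way.
We obtain $\Psi_l=r_l^{-m}A_l$, with $A_l$ smooth and positive on the
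$l$-th side, such that $\mathcal M\Psi_l$ is $r_l^{1/2}$ times a smooth
function. Put $\Psi=\sum_l\Psi_l$.

Near the $l$-th side write $\Psi_l=\tilde r^{-m}$, where
$\tilde r=r_lA_l^{-1/m}$ is a defining function of that side. Then
\[
 \Psi_l''=m\tilde r^{-m-1}
 \bigl[(m+1)\tilde r^{-1}\tilde r'\otimes\tilde r'-\tilde r''\bigr].
\]
By the curvature assumption, $-\tilde r''$ is positive in the tangential
direction. Hence, on all of $\Omega$,
\[
 \Psi_l''+C\mathbb I\ge C^{-1}\bigl(r_l^{-m-1}\mathbb I
       +r_l^m\,\Psi_l'\otimes\Psi_l'\bigr).
\]
Let $F=tG+\Psi$ and $H=t+r^{-m-1}$. Since $G''>0$, for large $t$,
\begin{equation}\label{eq:Fpos}
 F''\ge C^{-1}\bigl(H\,\mathbb I+r^m\,\Psi'\otimes\Psi'\bigr).
\end{equation}
Also $F\to+\infty$ at $\pa\Omega$. Thus $F'$ is a diffeomorphism from
the interior of $\Omega$ onto $\R^2$. Define $\tilde W$ by
\begin{equation}\label{eq:hod}
 x=tG'(\tilde u)+\Psi'(\tilde u),\qquad
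 \tilde\sigma=\sigma(\tilde u),\qquad\tilde s=0 .
\end{equation}
In particular $\Lambda\le CH$.

\emph{Derivatives and residual.}
With $M=(F'')^{-1}$ we have $\nabla\tilde u=M$ and $\tilde u_t=-MG'$.
Since $|M|\le C/H$ and $|\nabla_u^iF''|\le CHr^{-2i}$ for $i\ge1$,
\[
 |\pa_t^h\nabla_u^iM|\le CH^{-1-h}r^{-2i}.
\]
Each derivative in $(x,t)$ therefore gains the factor
$H^{-1}r^{-2}\le H^{-1+2/(m+1)}$. So $\pa\tilde W=\cO(\Lambda^{-1})$,
and the viscous terms are $\cO(\Lambda^{-2})$.

Let $(g^{ij})$ be the inverse of the matrix $F_{ij}=F''(n_i,n_j)$. Since
$\sigma'\cdot n_i=1$ by \eqref{eq:dw},
\[
 \nabla\tilde u=\sum_{i,j}g^{ij}n_i\otimes n_j,\qquad
 \nabla\tilde\sigma=\sum_{i,j}g^{ij}n_i .
\]
Put $g_i=g^{ii}$, so that $0<g_i\le C/t$. By \eqref{eq:dw},
$F_{12}=\Psi''(n_1,n_2)$, and the construction of $\Psi$ gives
$|\nabla_u^iF_{12}|\le Cr^{-i}$. Hence
$g^{12}=-F_{12}\det(g^{ij})=\cO(\Lambda^{-2})$. The second equation of
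\eqref{eq:Euler} holds exactly, because $G'=u+k\sigma\sigma'$. The left
side of the first equation equals
\[
 k\sigma(\operatorname{tr}M-\sigma'\cdot M\sigma')
 =2k\sigma(n_1\cdot n_2-1)g^{12}=\cO(\Lambda^{-2}).
\]
This proves \eqref{eq:first}.

\emph{Convergence.}
By \eqref{eq:hod}, $Y=(t\pa_t+x\cdot\nabla)\tilde u$ satisfies
$F''Y=\Psi'$. Taking the scalar product with $Y$ and using
\eqref{eq:Fpos}, we get
\[
 H|Y|^2+r^m(Y\cdot\Psi')^2\le C\,Y\cdot\Psi' .
\]
Thus $Y\cdot\Psi'\le Cr^{-m}$ and
$|Y|^2\le Cr^{-m}/H\le C\Lambda^{-1/(m+1)}$. The point
$\tilde u(Rx,Rt)$ minimizes $G(v)-v\cdot x/t+\Psi(v)/(Rt)$. Since $\Psi$
is bounded below and finite in the interior of $\Omega$, this point tends
to $u^r(x/t)$ as $R\to\infty$. Integration along the ray gives
\eqref{eq:A4} with $\varsigma=1/(2m+2)$.
\end{proof}

\subsection{Straight waves}

We first treat wave $1$ alone, with the amplitude of wave $2$ frozen at
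a value $b\in[0,\delta_2]$. Let $y=x\cdot n_1$ and $\Lambda_0=t+|y|$.
For a function of $(y,t,b)$ on $\{t\ge1\}$, write $f\in\cS^l$ if
\[
 |\pa_{y,t}^j\pa_b^hf|\le C\Lambda_0^{l-j+\varepsilon}\qquad(j+h\le J),
\]
with the same quantifiers on $J,\varepsilon,m$ as before.

Let $a$ solve $a_t+Va_y=0$, where $V=c_*+(1+k)a$. Its value at $t=0$
increases from $0$ to $\delta_1$, with derivative proportional to
$(1+y^2)^{-(1+1/m)/2}$. Along the characteristic $y=y_0+tV(y_0,0)$, put
$\varpi=1/V_y(y_0,0)$. Then $\Lambda_0\simeq t+|y_0|$ and
\begin{equation}\label{eq:burg}
 V_y=\frac1{t+\varpi},\qquad \pa_y=\frac\varpi{t+\varpi}\pa_{y_0},\qquad
 C^{-1}\Lambda_0\le t+\varpi\le C\Lambda_0^{1+1/m}.
\end{equation}
By induction, $|\pa_y^jV|\le C(t+\varpi)^{-j}(1+|y_0|)^{(j-1)/m}$ for
$j\ge1$. Hence $a\in\cS^0$. With $a_1^r$ from \eqref{eq:ar}, we also
have
\begin{equation}\label{eq:aconv}
 |a-a_1^r(x/t)|\le Ct^{-1/(m+1)} .
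\end{equation}
Indeed, if $|y_0|\le t^{m/(m+1)}$, then $|V-y/t|\le t^{-1/(m+1)}$.
Otherwise $a_1^r$ lies between $a$ and an end value of the profile, and
these differ by at most $C|y_0|^{-1/m}$.

The function
\[
 W^0(y,t,b)=(\sigma_*+a+b,\ an_1+bn_2,\ 0)
\]
satisfies $u\cdot n_1+c=V$, because $n_1\cdot n_2=-k$. It is therefore
a planar solution of \eqref{eq:Euler} for each $b$. Let $\mathcal P$ be
the linearization of the planar Euler equations at $W^0$.

\begin{lemma}\label{l:planar}
For every integer $l\ge1$ and every $f\in\cS^{-l-1}$, there is
$z\in\cS^{-l}$ with $\mathcal Pz=f$.
\end{lemma}

\begin{proof}
Put $z_\pm=z_u\cdot n_1\pm z_\sigma$ and $z_\perp=z_u\cdot n_1^\perp$,
and decompose $f$ in the same way. The system is triangular:
\[
\begin{aligned}
 (\pa_t+(V-c)\pa_y)(z_s,z_\perp)&=(f_s,f_\perp),\\
 (\pa_t+(V-2c)\pa_y)z_-&=f_--ca_yz_s,\\
 (\pa_t+V\pa_y+V_y)z_+&=f_+-a_y\bigl((1-k)z_-+cz_s\bigr).
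\end{aligned}
\]
It suffices to solve each scalar equation with a source in
$\cS^{-l-1}$. We estimate $\pa_y^j\pa_b^hz$ by induction on $h$ and,
for fixed $h$, on $j$. At each step the differentiated source and the
commutators already estimated are bounded by
$C\Lambda_0^{-l-1-j+\varepsilon}$. Time derivatives then follow from the
equation. Integration from $t=\infty$ is justified by cutting off the
source at a large time, since the bounds do not depend on the cutoff.

Consider first the speeds $V-c$ and $V-2c$. Along a characteristic,
$\dot a\le-c_*a_y$, so $\int a_y\dd t\le\delta_1/c_*$. The integrating
factor of each differentiated equation is therefore bounded above and
below. The speeds are bounded, so
$\Lambda_0(r)\simeq\Lambda_0(t)+r-t$ for $r\ge t$. Integration over
$[t,\infty)$ gives the bound $C\Lambda_0^{-l-j+\varepsilon}$.

For $z_+$ the integrating factor is $(t+\varpi)^{j+1}$. By
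\eqref{eq:burg},
\[
 |\pa_y^j\pa_b^hz_+|\le C\Lambda_0(t)^{-j-1}
 \int\Lambda_0(r)^{-l+\varepsilon+(j+1)/m}\dd r .
\]
If $l\ge2$, we integrate over $[t,\infty)$. If $l=1$, we impose $z_+=0$
at time $1$ and integrate over $[1,t]$. In both cases the integral is at
most $C\Lambda_0(t)^{1-l+\varepsilon+(j+1)/m}$.
\end{proof}

\begin{lemma}\label{l:straight}
A first approximation exists in case \textup{(S)}.
\end{lemma}

\begin{proof}
\emph{Planar correctors.}
We have $\cN(W^0)\in\cS^{-2}$. Suppose that $Z\in\cS^{-1}$ and
$\cN(W^0+Z)\in\cS^{-l-1}$. Choose $z\in\cS^{-l}$ with
$\mathcal Pz=-\cN(W^0+Z)$. Compared with $\mathcal Pz$, every remaining
term of $\cN(W^0+Z+z)$ has one more derivative or one more factor in
$\cS^{-1}$. So the new residual lies in $\cS^{-l-2}$. Fix an integer
$N\ge1/\iota$. After $N$ steps we obtain $Z_1\in\cS^{-1}$ with planar
residual in $\cS^{-N-2}$. Interchanging the waves gives $Z_2$.

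\emph{Superposition.}
Let $a_i=a_i(x\cdot n_i,t)$ be the two Burgers profiles, and put
\[
\begin{aligned}
 W^E&=(\sigma_*+a_1+a_2,\ a_1n_1+a_2n_2,\ 0),\\
 W^1&=W^E+Z_1(x\cdot n_1,t,a_2)+Z_2(x\cdot n_2,t,a_1).
\end{aligned}
\]
Write $\cN(W)=\mathbf N(W,\pa W,\nabla^2W)$, with $\mathbf N$ smooth.
The argument of $\mathbf N$ for $W^1$ has the form
\[
 \mathsf j_0+\mathsf j_1+\mathsf j_2+\cO(\Lambda_1^{-1}\Lambda_2^{-1}),
 \qquad \mathsf j_0=(W^E,0,0),\qquad \mathsf j_i=\cO(\Lambda_i^{-1}).
\]
Here $\mathsf j_0+\mathsf j_i$ is the argument for the corrected planar
wave $i$, with $b$ frozen at the local amplitude of the other wave. The
last term collects the derivatives that fall on the parameter of $Z_i$.
Since $\mathbf N(\mathsf j_0)=0$, Taylor's formula gives
\[
 \mathbf N(\mathsf j_0+\mathsf j_1+\mathsf j_2)
 =\mathbf N(\mathsf j_0+\mathsf j_1)+\mathbf N(\mathsf j_0+\mathsf j_2)
  +\cO(\Lambda_1^{-1}\Lambda_2^{-1}).
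\]
Moreover, $\Lambda_1^{-1}\Lambda_2^{-1}\le C\fa/\Lambda$, because
$n_1,n_2$ are linearly independent. Therefore
\[
 \cN(W^1)=\cO(\Lambda_1^{-N-2})+\cO(\Lambda_2^{-N-2})+\cO(\fa/\Lambda).
\]

\emph{Bending the time slices.}
The first two errors do not decay along the fronts. Put
$\tilde W(x,t)=W^1(x,\hat t\,)$. Since $\pa(\hat t-t)=\cO(\fb)$ and
$\pa W^1=\cO(\fa)$, the chain rule gives
$\cN(\tilde W)=\cN(W^1)(x,\hat t\,)+\cO(\fa\fb)$. Furthermore,
\[
 \Lambda_i(x,\hat t\,)^{-N-2}\le C\Lambda_i^{-1}\Lambda^{-\iota(N+1)}
 \le C\fa/\Lambda .
\]
Thus \eqref{eq:first} holds with
$g_i=(\pa_ya_i)(x\cdot n_i,\hat t\,)$, and $0<g_i\le1/t$ by
\eqref{eq:burg}. Finally, \eqref{eq:aconv} and
$\hat t\ge C^{-1}\Lambda^\iota$ give \eqref{eq:A4} with
$\varsigma=\iota/(m+1)$.
\end{proof}

\subsection{The momentum and entropy residuals}

\begin{proof}[Proof of Proposition~\ref{p:app}]
Let $\tilde W$ be a first approximation and
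$\tilde D=\pa_t+\tilde u\cdot\nabla$. By \eqref{eq:first},
\[
 \tilde D\log\tilde\sigma=-k(g_1+g_2)+O(t^{-3/2}).
\]
Hence $\int|\nabla\tilde W|\dd t\le C$ along every particle path. We
solve
\begin{equation}\label{eq:slow}
 \tilde Dz_s=-\cN_s(\tilde W),\qquad
 \tilde Dz_u+z_u\cdot\nabla\tilde u
 +k\tilde\sigma e^{\tilde s}z_s\nabla\tilde\sigma=-\cN_u(\tilde W)
\end{equation}
from $t=\infty$, as in Lemma~\ref{l:planar}, and put $z=(0,z_u,z_s)$.
We claim that
\begin{equation}\label{eq:zsym}
 z=\cO(\fb),\qquad \pa z=\cO(\fa\fb).
\end{equation}
Argue by induction on the number $j$ of spatial derivatives. In the
equation for $\nabla^jz$, the coefficient of $\nabla^jz$ is
$O(|\nabla\tilde W|)$. The remaining terms are at most
$C(\fa\fb)^{1-\varepsilon}t^{-j}$. Gronwall's inequality gives
\[
 |\nabla^jz|\le C\int_t^\infty(\fa\fb)^{1-\varepsilon}r^{-j}\dd r ,
\]
where the integral is taken along the path. There
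$\fa(r)\le C\min\{\fa(t),r^{-1}\}$ and
$\fb(r)\le C\min\{\fb(t),r^{\iota-1}\}$. For $j=0$ the integral is at
most $C\fb^{1-4\varepsilon}$. For $j\ge1$ it is at most
$C(\fa\fb)^{1-2\varepsilon}t^{1-j}$. Time derivatives follow from
\eqref{eq:slow}. This proves \eqref{eq:zsym}.

Put $\bar W=\tilde W+z$. Then $\cN_\sigma(\bar W)=\cO(\fa\fb)$. In the
other two equations, \eqref{eq:slow} leaves only $z_u\cdot\nabla\tilde s$,
terms of the forms $z\nabla z$ and $z^2\nabla\tilde W$, and the change in
the viscous terms. Consequently,
\[
 (\cN_u,\cN_s)(\bar W)=\cO(\fa\fb\,t^{\iota-1}).
\]
Let $\bar U$ be the corresponding state. Its residual is
$\cR=(\pa U/\pa W)\cN(\bar W)$. In particular, $\cR_2=\cN_u$ and
$c_v\cR_3-\cR_1=c_p\cN_s$. Direct integration gives
$\Vert(\fa\fb)^{1-\varepsilon}\Vert\le Ct^{\iota-1+2\varepsilon}$. Fix
$\varepsilon=\alpha/4$, and then fix $m$ sufficiently large. This gives
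\eqref{eq:A3}. The other assertions follow from \eqref{eq:first},
\eqref{eq:zsym} and $c_p\theta=\frac k2\sigma^2e^s$; the bound for
$\pa_t\bar U$ also uses the equations.
\end{proof}

\section{Perturbation equations and basic estimates}\label{sec:en}

In this section $d\in\{2,3\}$, $J\ge4$, $0<\beta\le\frac1{50}$, and
\[
 \ell(t)=t^{(\beta-1)/2}.
\]
Let $\bar U$ be any reference state, with residual $\cR$ bounded in
$H^J$, such that
\begin{equation}\label{eq:ref}
 |\bar U|\le C_0,\qquad|\nabla^j\bar U|\le C_0\ell^{j+1}
 \quad(1\le j\le J+1).
\end{equation}
For a solution $U$, put $w=U-\bar U=(\phi,\psi,\zeta)$. We use the
standard local theory for symmetric hyperbolic--parabolic
systems~\cite{Kaw,MN80}. An initial value of $w$ in $H^J$ gives a unique
solution with $w\in C_tH^J$ and $(\psi,\zeta)\in L^2_tH^{J+1}$, and this
solution continues as long as $\Vert w\Vert_{H^J}$ stays bounded. The
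computations below are justified in this class by mollification.

We assume that, on an interval $[T,T']$,
\begin{equation}\label{eq:boot}
 \Vert w\Vert_{L^\infty}\le t^{-1/4},\qquad
 \Vert\nabla w\Vert_{L^\infty}\le\ell^2 .
\end{equation}
The time $T$ is large in terms of $C_0,J,\beta$ and the physical
coefficients.

\subsection{Norms and equations}

Put
\[
 e_j=\Vert\nabla^jw\Vert,\qquad h_j=\Vert\nabla^j(\psi,\zeta)\Vert,\qquad
 X_j=\sum_{i\le j}\ell^{j-i}e_i\le C(e_j+\ell^je_0).
\]
The perturbations of the logarithmic pressure and of the entropy are
\[
 \Pi=\phi+\zeta=\log(p/\bar p),\qquad \eta=c_v\zeta-\phi=S-\bar S .
\]
Subtraction in \eqref{eq:log} gives
\begin{equation}\label{eq:pert}
\begin{aligned}
 D\phi+\Div\psi&=\mathcal F_1-\cR_1,\\
 D\psi+\theta\nabla\Pi-\rho^{-1}\mathcal L\psi
   &=\mathcal F_2+\mathcal G_2-\cR_2,\\
 D\zeta+(\gamma-1)\Div\psi-\frac\kappa{c_v\rho}\Delta\zeta
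   &=\mathcal F_3+\mathcal G_3-\cR_3 ,
\end{aligned}
\end{equation}
where
\[
 \mathcal F=-\psi\cdot\nabla\bar U
 -\bigl(0,(\theta-\bar\theta)\nabla\log\bar p,0\bigr).
\]
Each term of $\mathcal G$ is a smooth function of $(\bar U,w)$ times one
of the products $w\nabla^2\bar U$, $w\nabla\bar U\nabla\bar U$,
$\nabla\bar U\nabla w$ and $\nabla w\nabla w$. We have
$\Vert\mathcal F\Vert\le C\ell^2X_0$. For smooth $f$ and $1\le j\le J$,
\begin{equation}\label{eq:moser}
 \Vert\nabla^j\mathcal F\Vert+\Vert\nabla^{j-1}\mathcal G\Vert
 +\Vert[\nabla^j,f(U)]\nabla w\Vert\le C\ell^2X_j .
\end{equation}
To see this, pass to the variable $\ell x$. Then $X_j$ becomes a
multiple of the $H^j$ norm, while $\nabla w$ and all derivatives of
$\bar U$ become $O(\ell)$. Use the Leibniz rule for factors that depend
only on $\bar U$. Use the Moser product and commutator inequalities for
factors that vanish with $w$, such as $f(U)-f(\bar U)$.

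\subsection{Energy inequalities}

\begin{lemma}\label{l:energy}
There are functionals $\cE_j\simeq e_j^2+e_{j+1}^2$, $0\le j\le J-1$,
such that
\begin{align}
 \cE_0'+C^{-1}e_1^2&\le C\int\Gamma[\bar U]|w|^2\dd x
     +C\ell^3e_0^2+CP_0,\label{eq:E0}\\
 \cE_j'+C^{-1}e_{j+1}^2&\le C\mathcal T_j+C\ell^4X_j^2+CP_j
     \qquad(j\ge1).\label{eq:Ej}
\end{align}
In \eqref{eq:E0}, $\Gamma$ may be formed with any $g_i\ge0$ and any unit
vectors $n_i$. Here
$P_j=\Vert\nabla^j\cR\Vert e_j+\Vert\nabla^j\cR\Vert_{H^1}^2$,
$\mathcal T_j=\ell^2X_j^2$ for $j\ge2$, and
\[
 \mathcal T_1=\int\Bigl[|\nabla w|^3+|\nabla\bar U||\nabla w|^2
 +\bigl(|\nabla^2\bar U|+|\nabla\bar U|^2\bigr)|w||\nabla w|\Bigr]\dd x
 \le C\ell^2X_1^2 .
\]
\end{lemma}

\begin{proof}
\emph{Relative entropy.}
We use the usual relative entropy, whose sign on a single rarefaction is
well known~\cite{KMN,FKV}:
\[
 E_0=\int\rho\Bigl(\frac{|\psi|^2}2+\bar\theta B\Bigr)\dd x,\qquad
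 B=e^{-\phi}-1+\phi+c_v(e^\zeta-1-\zeta).
\]
Multiply the rows of \eqref{eq:pert} by $\bar\theta(\rho-\bar\rho)$,
$\rho\psi$ and $c_v\rho(\theta-\bar\theta)$. The pressure terms satisfy
\[
 p\psi\cdot\nabla\Pi+(p-\bar p)\Div\psi
 =\Div\bigl((p-\bar p)\psi\bigr)-(p-\bar p)\psi\cdot\nabla\log\bar p .
\]
The derivative of the weight is
\[
 D\bar\theta=\psi\cdot\nabla\bar\theta
 +\bar\theta\bigl(-(\gamma-1)\Div\bar u+\cR_3+O(\ell^3)\bigr).
\]
The terms with $\psi\cdot\nabla\bar\varrho$ cancel. The coefficient of
$\rho\psi\cdot\nabla\bar\theta$ is
$1-e^{-\phi}-c_v(e^\zeta-1)+B=-\eta$. After integrating the second-order
terms by parts, we obtain
\[
 E_0'+C^{-1}h_1^2+\int\rho\,\mathcal Q\dd x
 \le C\ell^2X_1e_0+C\Vert\cR\Vert e_0,
\]
where
\[
 \mathcal Q=\psi\cdot(\psi\cdot\nabla)\bar u+\eta\,\psi\cdot\nabla\bar\theta
 +(\gamma-1)\bar\theta B\Div\bar u .
\]
Since $w$ is small,
$B\ge\frac13(\phi^2+c_v\zeta^2)\ge\eta^2/(3c_p)$. Also
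$(\gamma-1)\bar\theta=\bar c^2/c_p$. With $y=\bar c\eta/c_p$, it follows
that
\[
 \mathcal Q\ge\sum_ig_i\Bigl[(\psi\cdot n_i)^2+(\psi\cdot n_i)y
   +\frac{y^2}3\Bigr]-C\Gamma[\bar U]|w|^2\ge-C\Gamma[\bar U]|w|^2 .
\]

\emph{Derivatives.}
For $1\le j\le J$, put
\[
 E_j=\int\bigl(|\nabla^j\phi|^2+\theta^{-1}|\nabla^j\psi|^2
       +c_v|\nabla^j\zeta|^2\bigr)\dd x .
\]
Write the second-order terms of \eqref{eq:pert} in divergence form. This
changes $\mathcal G$ only by terms of the same kind. Apply $\nabla^j$
and test with $(\nabla^j\phi,\theta^{-1}\nabla^j\psi,c_v\nabla^j\zeta)$.
The principal first-order terms form a divergence.

The commutators with $u$ and $\theta$, the source $\mathcal F$, and the
terms containing $\Div u$ contribute at most $C\mathcal T_j$. This
follows from \eqref{eq:moser}, or by direct differentiation if $j=1$.
Integrate once by parts in the viscous commutators, in
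$\nabla^j\mathcal G$, and in the term $\Delta\vartheta$ coming from
$D\theta^{-1}$. These terms, and the quadratic gradient terms in
$D\theta^{-1}$, are bounded by $C\ell^2X_j(h_{j+1}+\ell^2e_j)$. Since
$\mu+\lambda>0$, we get
\[
 E_j'+C^{-1}h_{j+1}^2\le C\mathcal T_j+C\ell^4X_j^2
   +C\Vert\nabla^j\cR\Vert e_j .
\]

\emph{Density dissipation.}
For $0\le j\le J-1$, let
$I_j=\int\nabla^j\psi\cdot\nabla\nabla^j\phi\dd x$. Differentiate in
time, integrate by parts in the term containing $\phi_t$, and use
\eqref{eq:pert} and \eqref{eq:moser}. This gives
\[
 I_j'+C^{-1}\Vert\nabla^{j+1}\phi\Vert^2
 \le C(h_{j+1}^2+h_{j+2}^2)+C\ell^4(X_j^2+X_{j+1}^2)
   +C\Vert\nabla^j\cR\Vert^2 .
\]
Put $\cE_j=E_j+E_{j+1}+\varepsilon I_j$, with $\varepsilon>0$ small and
fixed, and add the three inequalities. Use $X_{j+1}=e_{j+1}+\ell X_j$
and $\ell^2X_1e_0\le\ell e_1^2+2\ell^3e_0^2$. Since $\ell$ is small, the
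multiples of $e_{j+1}^2$ on the right are absorbed.
\end{proof}

\begin{lemma}\label{l:high}
Let $A>0$ and $0\le\alpha\le1$. Suppose that, on $[T,T']$,
\[
 e_0\le At^\alpha,\qquad
 \Vert\nabla^{J-1}\cR\Vert_{H^1}\le At^\alpha\ell^{J+1},
\]
and that $e_{J-1}+e_J\le At^\alpha\ell^{J-1}$ at $t=T$. Then
$e_j\le CAt^\alpha\ell^{j}$ for $j\le J-1$, and
$e_J\le CAt^\alpha\ell^{J-1}$.
\end{lemma}

\begin{proof}
Interpolation gives
$\ell^2X_{J-1}^2\le\varepsilon e_J^2+C_\varepsilon\ell^{2J}e_0^2$. Also
$P_{J-1}\le\ell^2e_{J-1}^2+CA^2t^{2\alpha}\ell^{2J}$. So \eqref{eq:Ej}
yields
\[
 \cE_{J-1}'+\ell^2\cE_{J-1}\le C\ell^2y,\qquad y=A^2t^{2\alpha}\ell^{2J-2}.
\]
For large $T$ we have $y'\ge-Jy/t\ge-\frac12\ell^2y$. Comparison gives
$\cE_{J-1}\le Cy$. The intermediate derivatives follow by interpolation.
\end{proof}

\section{The exact background}\label{sec:bg}

Let $\beta$ be as in Theorem~\ref{thm:main}, and take $\alpha=\beta/8$,
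$d=2$ and $J=8$. The state $\bar U$ of Proposition~\ref{p:app} satisfies
\eqref{eq:ref}. Let $U$ be the solution with $w(T)=0$, and let $[T,T']$
be an interval on which \eqref{eq:boot} holds.

By \eqref{eq:A2}, \eqref{eq:A3} and \eqref{eq:E0},
\[
 \cE_0'+C^{-1}e_1^2\le Ct^{-5/4}\cE_0+Ct^{\alpha-1}\cE_0^{1/2}+Ct^{2\alpha-2}.
\]
Gronwall's inequality gives
\begin{equation}\label{eq:grow}
 e_0(t)^2+\int_T^te_1^2\dd r\le Ct^{2\alpha}.
\end{equation}
Lemma~\ref{l:high} and the inequality
$\Vert f\Vert_{L^\infty}^2\le C\Vert f\Vert\Vert\nabla^2f\Vert$ now give
\begin{equation}\label{eq:crude}
 e_j\le Ct^\alpha\ell^j\ \ (j\le7),\qquad e_8\le C,\qquad
 \Vert\nabla^jw\Vert_{L^\infty}\le Ct^\alpha\ell^{j+1}\ \ (j\le5).
\end{equation}
For $j=1$ this misses \eqref{eq:boot} by the factor $t^\alpha$. To
recover the loss, put
\[
 \mathcal A=(\nabla\Pi,\Div\psi),\qquad \omega=\curl\psi,\qquad
 K(t)=\Vert\mathcal A\Vert_{L^6}^{6/5}+\Vert\nabla\eta\Vert^2
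       +\Vert\omega\Vert^2 .
\]

\begin{lemma}\label{l:form}
For every $f\in H^1(\R^2)$ and every $\varepsilon>0$,
\begin{equation}\label{eq:form}
 \int_{\R^2}|\nabla w||f|^2\dd x
 \le\varepsilon\Vert\nabla f\Vert^2+C_\varepsilon K(t)\Vert f\Vert^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both $\phi$ and $\zeta$ are linear combinations of $\Pi$ and $\eta$.
By the Helmholtz decomposition and the $L^6$ boundedness of the Riesz
transforms, $\nabla w=w_1+w_2$ with
$\Vert w_1\Vert_{L^6}\le C\Vert\mathcal A\Vert_{L^6}$ and
$\Vert w_2\Vert\le C\Vert(\nabla\eta,\omega)\Vert$. Now use
\[
 \Vert f\Vert_{L^{12/5}}^2\le C\Vert f\Vert^{5/3}\Vert\nabla f\Vert^{1/3},
 \qquad \Vert f\Vert_{L^4}^2\le C\Vert f\Vert\Vert\nabla f\Vert,
\]
together with the inequalities of H\"older and Young.
\end{proof}

The next three lemmas bound the three terms of $K$.

\subsection{The acoustic part}

We use the estimate of Strichartz~\cite{Str},
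\begin{equation}\label{eq:str}
 \Vert e^{it\sqrt{-\Delta}}f\Vert_{L^6(\R\times\R^2)}
 \le C\Vert f\Vert_{\dot H^{1/2}(\R^2)} .
\end{equation}

\begin{lemma}\label{l:ac}
One has $\int_T^{T'}\Vert\mathcal A\Vert_{L^6}^{6/5}\dd t\le CT^{-1/50}$.
\end{lemma}

\begin{proof}
Fix $t_0\in[T,T']$, and put $L=t_0^{2/3}$ and
$I=[t_0,t_0+L]\cap[T,T']$. In this proof $\ell=\ell(t_0)$. The norm
$[f]=\Vert f\Vert+\ell^{-2}\Vert\nabla^2f\Vert$ satisfies
$\Vert f\Vert_{\dot H^{3/2}}\le\ell^{3/2}[f]$.

For $x_0\in L\mathbb Z^2$, let $u_0,\theta_0$ be the values of
$\bar u,\bar\theta$ at $(x_0,t_0)$. By \eqref{eq:pert},
\begin{equation}\label{eq:frozen}
 (\pa_t+u_0\cdot\nabla)(\Pi,\psi)+(\gamma\Div\psi,\theta_0\nabla\Pi)
 =f_{x_0}+f_*,
\end{equation}
where
\[
 f_{x_0}=(u_0-\bar u)\cdot\nabla(\Pi,\psi)
   +\bigl(0,(\theta_0-\bar\theta)\nabla\Pi\bigr).
\]
The function $f_*$ does not depend on $x_0$. It consists of terms of the
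form $w\nabla w$, the second-order terms, and $\mathcal F,\mathcal G,\cR$.
By \eqref{eq:crude}, \eqref{eq:moser} and \eqref{eq:A3},
$[f_*]\le Ct_0^{2\alpha}\ell^2$ on $I$.

Let $\chi_{x_0}=\chi((x-x_0)/L)$, where $\chi\in C_c^\infty$ equals one
on a large fixed ball. These cutoffs have bounded overlap, and
$L^{-1}\le\ell$. Hence $\sum_{x_0}[\chi_{x_0}f]^2\le C[f]^2$. On the
support of $\chi_{x_0}$, \eqref{eq:A1} bounds $\ell^{-i}\nabla^i$ of the
coefficients in $f_{x_0}$ by $CL/t_0$ for $i\le2$. Therefore
\[
 \Bigl(\sum_{x_0}[\chi_{x_0}f_{x_0}]^2\Bigr)^{1/2}
 \le\frac{CL}{t_0}[\nabla w]\le CLt_0^{\alpha-1}\ell .
\]

Solve \eqref{eq:frozen} with its initial value and its source multiplied
by $\chi_{x_0}$. The propagation speeds are bounded, so the new solution
equals $(\Pi,\psi)$ on $\{|x-x_0|\le L\}\times I$. After a Galilean
change of variables, its components $\Pi$ and $(-\Delta)^{-1/2}\Div\psi$
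are combinations of half-waves of speed $\sqrt{\gamma\theta_0}$. Apply
\eqref{eq:str} and Duhamel's formula to their gradients. Then sum over
$x_0$, bounding the sum of sixth powers by the cube of the sum of
squares. Minkowski's inequality gives
\[
 \Vert\mathcal A\Vert_{L^6(\R^2\times I)}
 \le C\ell^{3/2}\bigl(t_0^\alpha+Lt_0^{2\alpha}\ell^2
       +L^2t_0^{\alpha-1}\ell\bigr)\le Ct_0^\alpha\ell^{3/2}.
\]
By H\"older's inequality in time,
\[
 \int_I\Vert\mathcal A\Vert_{L^6}^{6/5}\dd t
 \le CL^{4/5}t_0^{6\alpha/5}\ell^{9/5}
 =CL\,t_0^{-1-\frac1{30}+\frac{21}{20}\beta}
 \le C\int_{t_0}^{t_0+L}t^{-1-\frac1{50}}\dd t .
\]
Summation over consecutive intervals completes the proof.
\end{proof}

\subsection{Entropy and vorticity}

Put $g=g_1+g_2$. In this subsection, $\mathsf r$ denotes any function
with $\Vert\mathsf r\Vert\le Ct^{-5/4}$. Note that
$t^{2\alpha}\ell^3\le t^{-5/4}$.

\begin{lemma}\label{l:ent}
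One has
\[
 \sup_{[T,T']}\Vert\eta\Vert^2+\int_T^{T'}
 \Bigl(\Vert\nabla\eta\Vert^2+\int g\eta^2\dd x\Bigr)\dd t\le CT^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $c_v\mathcal F_3-\mathcal F_1=-\psi\cdot\nabla\bar S$ and
$c_p\zeta=\eta+\Pi$. Combine the first and third rows of
\eqref{eq:pert}, and take the divergence of the second row. By
\eqref{eq:A2}, \eqref{eq:A3}, \eqref{eq:moser} and \eqref{eq:crude},
\[
 D\eta=\frac\kappa{c_p\rho}(\Delta\eta+\Delta\Pi)+\mathsf r,\qquad
 D\Div\psi=-\theta\Delta\Pi+\mathsf r .
\]
The acoustic source $\Delta\Pi$ therefore cancels in the equation for
\[
 \eta^\sharp=\eta+\frac{\kappa\Div\psi}{c_pp}.
\]
By \eqref{eq:log} and \eqref{eq:crude}, $|Dp|\le C\ell^2$ and
$\Delta(\eta^\sharp-\eta)=\mathsf r$. Hence
\[
 \rho D\eta^\sharp-\frac\kappa{c_p}\Delta\eta^\sharp=\mathsf r .
\]
Test this equation with $\bar\rho\eta^\sharp$. By \eqref{eq:A1}--\eqref{eq:A3}
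and \eqref{eq:boot}, $|\Delta\bar\rho|\le Ct^{-5/4}$ and
\[
 D\bar\rho=\bar\rho(-\Div\bar u+\psi\cdot\nabla\bar\varrho+\cR_1)
 =-\bar\rho g+O(t^{-5/4}).
\]
It follows that
\[
 \frac{\dd}{\dd t}\int\rho\bar\rho|\eta^\sharp|^2\dd x
 +C^{-1}\int\bigl(|\nabla\eta^\sharp|^2+g|\eta^\sharp|^2\bigr)\dd x
 \le Ct^{-5/4}\bigl(\Vert\eta^\sharp\Vert+\Vert\eta^\sharp\Vert^2\bigr).
\]
Since $\eta^\sharp(T)=0$, the assertion holds for $\eta^\sharp$. It
passes to $\eta$, because $g\le C/t$,
$\Vert\eta-\eta^\sharp\Vert\le Ct^{-1/3}$ and
$\Vert\nabla(\eta-\eta^\sharp)\Vert\le Ct^{-3/4}$.
\end{proof}

\begin{lemma}\label{l:vort}
For $T$ sufficiently large,
$\int_T^{T'}\Vert\omega\Vert^2\dd t\le CT^{-1/50}$.
\end{lemma}

\begin{proof}
Let $v$ be the projection of $\psi$ in $L^2(\rho\dd x)$ onto the
orthogonal complement of the gradients. Then $\Div(\rho v)=0$ and
$\curl v=\omega$. Thus $\Div v=-v\cdot\nabla\varrho$, and
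\begin{equation}\label{eq:gradv}
 \Vert\Div v\Vert\le C\ell^2\Vert v\Vert,\qquad
 \Vert\nabla v\Vert^2\le\Vert\omega\Vert^2+C\ell^4\Vert v\Vert^2 .
\end{equation}
The projection depends smoothly on $\rho\in L^\infty$, so
$v\in C^1_tL^2$. Since $\psi_t-v_t$ is a gradient, the energy
$E_v=\frac12\int\rho|v|^2\dd x$ satisfies
\[
 E_v'=\frac12\int\rho_t|v|^2\dd x+\int\rho v\cdot\psi_t\dd x .
\]

The momentum equation can be written as
\[
 u_t+(\curl u)u^\perp+\nabla\bigl(\tfrac12|u|^2+c_p\theta\bigr)
 =\theta\nabla S+\rho^{-1}\mathcal Lu .
\]
Subtract the equation for $\bar U$. By \eqref{eq:A2},
$|\curl\bar u|+|\nabla\bar S|\le Ct^{-3/2}$, and by \eqref{eq:A3},
$\cR_2=\mathsf r$. Hence, for some $f\in H^1$,
\[
 \psi_t+\omega u^\perp+\nabla f
 =-\eta\nabla\theta+\rho^{-1}\mathcal L\psi+\mathsf r .
\]
The identity
$\omega u^\perp=u\cdot\nabla v+\sum_jv_j\nabla u_j-\nabla(u\cdot v)$
and the continuity equation give
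\[
 \int\rho v\cdot\omega u^\perp\dd x
 =\frac12\int\rho_t|v|^2\dd x+\int\rho v\cdot(v\cdot\nabla)u\dd x .
\]
Moreover,
$\int v\cdot\mathcal L\psi\dd x=-\mu\Vert\omega\Vert^2
-(2\mu+\lambda)\int\Div v\Div\psi\dd x$. With \eqref{eq:gradv}, we
obtain
\[
 E_v'+\mu\Vert\omega\Vert^2
 \le-\int\rho\bigl[v\cdot(v\cdot\nabla)u+\eta\,v\cdot\nabla\theta\bigr]\dd x
   +Ct^{-5/4}\Vert v\Vert .
\]
By \eqref{eq:A2}, the expression in brackets is at least
\[
 \sum_ig_i\bigl[(v\cdot n_i)^2-C|\eta||v\cdot n_i|\bigr]
 -C\bigl(|\nabla w|+t^{-3/2}\bigr)\bigl(|v|^2+\eta^2\bigr).
\]
The sum is at least $-Cg\eta^2$. Apply \eqref{eq:form} to $v$ and to
$\eta$, and use \eqref{eq:gradv}. As long as
$\Vert v\Vert^2+\Vert\eta\Vert^2$ stays below a small fixed constant,
the resulting multiples of $\Vert\omega\Vert^2$ are absorbed. Thus
\[
 E_v'+\frac\mu2\Vert\omega\Vert^2
 \le C\Bigl(\int g\eta^2\dd x+\Vert\nabla\eta\Vert^2
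     +\Vert\mathcal A\Vert_{L^6}^{6/5}+t^{-5/4}\Bigr).
\]
By Lemmas~\ref{l:ac} and~\ref{l:ent}, the time integral of the right
side is at most $CT^{-1/50}$. Since $v(T)=0$, the assumed smallness
persists on $[T,T']$ when $T$ is large.
\end{proof}

\subsection{Closing the estimate}

\begin{proposition}\label{p:bg}
For $T$ sufficiently large, the solution with $w(T)=0$ is global. It
satisfies \eqref{eq:boot} and \eqref{eq:crude} on $[T,\infty)$, and
\begin{equation}\label{eq:K}
 \int_T^\infty K(t)\dd t\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{l:ac}--\ref{l:vort} give $\int_T^{T'}K\dd t\le1$. Use
\eqref{eq:Ej} with $j=1$. By \eqref{eq:form} with $f=\nabla w$, together
with \eqref{eq:A1}, \eqref{eq:A3} and \eqref{eq:crude},
\[
 \mathcal T_1+\ell^4X_1^2+P_1
 \le\varepsilon e_2^2+C_\varepsilon(K+t^{-1})e_1^2
   +Ct^{2\alpha-2}e_1+Ct^{-5/2}.
\]
Hence $\cE_1'\le C(K+t^{-1})\cE_1+Ct^{-5/2}$, and
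\[
 \cE_1(t)\le C\cE_1(r)+Ct^{-3/2}\qquad
 \bigl(\max\{T,t/2\}\le r\le t\bigr).
\]
If $t\le2T$, take $r=T$. Otherwise, average over $r\in[t/2,t]$, using
\eqref{eq:grow} and $e_2\le Ct^\alpha\ell^2$. In both cases
$e_1\le Ct^{\alpha-1/2}$. Therefore
\[
 \Vert\nabla w\Vert_{L^\infty}\le Ce_1^{1/2}e_3^{1/2}
 \le Ct^{\alpha-1/4}\ell^{3/2}=Ct^{-\beta/8}\ell^2 .
\]
Also $\Vert w\Vert_{L^\infty}\le Ct^\alpha\ell$. For large $T$, both
bounds in \eqref{eq:boot} are improved by a factor of two. The $H^8$
norm is bounded on bounded intervals by \eqref{eq:crude}. The local
theory and continuity in time now allow $T'\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_b=\bar U+w$ be the solution from Proposition~\ref{p:bg}. At each
time, $w$ tends to zero at spatial infinity and $\hat t=o(|x'|)$. So
\eqref{eq:A4} gives \eqref{eq:far}. In case (S), \eqref{eq:ar} shows
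that, on $\Sigma_t$,
\[
 |U^r(x'/\hat t\,)-U^r(x'/t)|\le C\frac{\hat t-t}t\le Ct^{-1/2}.
\]
Decrease $\varsigma$ so that $\varsigma\le\frac14$. Then \eqref{eq:A4}
and \eqref{eq:boot} give \eqref{eq:mainb}. This proves (i).

For (ii), put $\ell_*=t^{\beta-1/2}$. By \eqref{eq:A1} and
\eqref{eq:crude},
\[
 |U_b|\le C_0,\qquad|\nabla^jU_b|\le C_0\ell_*^{j+1}\quad(1\le j\le5),
\]
with $C_0$ independent of $T$. We may therefore fix $T$ so large that
Section~\ref{sec:en} also applies in $\R^d$ with reference state $U_b$.
In this application $J=4$, $\cR=0$, the perturbation is $q$, and
$\beta$ is replaced by $2\beta$. From now on, constants may depend on
$T$, and $e_j,\cE_j$ refer to $q$. Put
$\epsilon=\Vert q_0\Vert_{H^4}$, and assume on $[T,T']$ that
\begin{equation}\label{eq:bootq}
 \Vert q\Vert_{L^\infty}\le t^{-1/4},\qquad
 \Vert\nabla q\Vert_{L^\infty}\le\ell_*^2 .
\end{equation}

With the functions $g_i,n_i$ of Proposition~\ref{p:app},
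\[
 \Gamma[U_b]\le C\bigl(t^{-3/2}+t^{-1}|w|+|\nabla w|\bigr).
\]
Apply \eqref{eq:form} to $q$. If $d=3$, do this on each plane
$\{x_3=\text{const}\}$ and integrate in $x_3$. Then \eqref{eq:E0} becomes
\[
 \cE_0'+C^{-1}e_1^2\le C\bigl(K+t^{-5/4}\bigr)\cE_0 .
\]
By \eqref{eq:K}, $e_0\le C\epsilon$. Lemma~\ref{l:high}, with $\alpha=0$
and $A=C\epsilon$, gives
\[
 e_j\le C\epsilon\ell_*^j\quad(j\le3),\qquad e_4\le C\epsilon\ell_*^3 .
\]
The inequality
$\Vert f\Vert_{L^\infty}\le C\Vert f\Vert^{1-d/4}\Vert\nabla^2f\Vert^{d/4}$
now yields
\[
 \Vert q\Vert_{L^\infty}\le C\epsilon\ell_*^{d/2},\qquad
 \Vert\nabla q\Vert_{L^\infty}\le C\epsilon\ell_*^{1+d/2}.
\]
If $\epsilon_0$ is small, then \eqref{eq:bootq} holds strictly at $t=T$,
and these bounds improve it on $[T,T']$. The local theory gives a unique
global strong solution. Since $\ell_*^{d/2}\le t^{-d/4+2\beta}$, this
proves \eqref{eq:mainq}. The last assertion follows from (i).
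\end{proof}

\appendix
\section{Existence of curved waves}\label{app:ex}

\begin{lemma}\label{l:ex}
Let $z_0\in(-1,1)$ satisfy $(z_0+k)(2z_0+1)<0$. There is a crossing
rarefaction wave of type \textup{(C)} with $n_1\cdot n_2=z_0$ at the
centre of the rectangle. It persists under all $C^2$-small smooth
changes of the directions of the two coordinate curves through the
centre.
\end{lemma}

\begin{proof}
Put $n_i=(\cos\varphi_i,\sin\varphi_i)$, $\sigma_i=\pa_{a_i}\sigma$, and
\[
 \tau=\frac{\varphi_2-\varphi_1}2\in\Bigl(0,\frac\pi2\Bigr),\qquad
 z=\cos2\tau,\qquad c=k\sigma,\qquad f=\frac{(z+k)\cot\tau}c .
\]
Consider the semilinear Goursat system
\begin{equation}\label{eq:gour}
 \pa_{a_1}\pa_{a_2}\sigma=\sigma_1\sigma_2f\cot\tau,\qquad
 \pa_{a_2}\varphi_1=\sigma_2f,\qquad\pa_{a_1}\varphi_2=-\sigma_1f .
\end{equation}
Prescribe $\sigma=\sigma_*+a_1+a_2$ on both axes,
$\varphi_1=-\tau_0$ on $\{a_2=0\}$, and $\varphi_2=\tau_0$ on
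$\{a_1=0\}$, where $\sigma_*>0$ and $\cos2\tau_0=z_0$. Picard iteration
gives a smooth solution near the origin, which depends continuously on
the data.

Since $n_1^\perp+n_2^\perp=(n_2-n_1)\cot\tau$, system \eqref{eq:gour}
shows that the form $\sigma_1n_1\dd a_1+\sigma_2n_2\dd a_2$ is closed.
Its primitive $u$ is a local diffeomorphism. We have
$\sigma'\cdot n_i=1$ and $\sigma'\cdot n_1^\perp=\tan\tau$. Let
$\varkappa=\pa_{a_1}\varphi_1/\sigma_1$ be the curvature of the image of
a line $\{a_2=\text{const}\}$. Differentiating $\sigma'\cdot n_1=1$ in
the directions $n_2$ and $n_1$, we obtain
\[
 G''(n_1,n_2)=z+k-cf\tan\tau=0,\qquad
 G''(n_1,n_1)=1+k-c\varkappa\tan\tau .
\]
On $\{a_2=0\}$ we have $\varkappa=0$. At the origin, $\sigma_i=1$ and
$\pa_{a_1}\tau=-f/2$. So \eqref{eq:gour} gives there
\[
 \pa_{a_2}\varkappa=f^2\cot\tau+\pa_\sigma f-\frac f2\pa_\tau f
 =\frac{(1+k)\cot\tau_0}{c^2(1-z_0)}(z_0+k)(2z_0+1)=:-b<0 .
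\]
Thus $\varkappa=-ba_2+O(|a|^2)$. Restrict the solution to
$[-\delta,\delta]^2$, with $\delta$ small. The vector $n_1^\perp$ points
toward increasing $a_2$. Hence the images of both sides $a_2=\pm\delta$
bend strictly toward the interior. The symmetry
$(a_1,a_2,\varphi_1,\varphi_2)\mapsto(a_2,a_1,-\varphi_2,-\varphi_1)$
gives the same for the other two sides. The corner angles are less than
$\pi$, so $\Omega$ is convex. Also $G''>0$, since the curvatures are
small. The curvature conditions and the positivity of $G''$ are strict
inequalities. They therefore survive small changes of the data for
$\varphi_1$ and $\varphi_2$.
\end{proof}

\end{document}
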